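\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Exact Scaling of Period Lengths under Switching of Robust Chaos Maps in Finite Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grebogi, Ott and Yorke argued that a chaotic orbit computed with precision $\eps$ has a period of order $\eps^{-d/2}$, where $d$ is the correlation dimension. Nagaraj, Shastry and Vaidya found numerically that switching between maps lengthens the period, and asked for the exact law. We prove such a law for round-off errors that are drawn at random once and then kept fixed. If the switching sequence has period $L$ and no long repetitions, and $c$ is the mean correlation sum, then the period divided by $\sqrt{L/c}$ converges to an explicit distribution. Two maps suffice, and $L$ can be nearly as large as the number of states. For skew tent maps computed with an error of $\eps$ times a power of $\log(1/\eps)$, the exponent of $1/\eps$ is $1/2$ for sequential switching, $3/4$ for chaotic switching, and $1-2^{-j-1}$ for a cascade of $j$ chaotic drivers. In the random mapping model, a driver of dimension $d_0<2d$ raises the exponent from $d/2$ to $d/2+d_0/4$.
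\end{abstract}

\section{Introduction}

Grebogi, Ott and Yorke~\cite{GOY} estimated how soon a computed chaotic orbit repeats itself. They treated the rounded map as a random mapping whose values follow the natural measure, and obtained a period $T\sim\eps^{-d/2}$. For a single random mapping the limit law is known rigorously, from Harris~\cite{Harris} for equal weights and from Camarri and Pitman~\cite{CP} for unequal ones. Lanford~\cite{Lanford} studied the orbit structure of rounded expanding maps experimentally.

Short periods are a weakness of chaos-based generators. Nagaraj, Shastry and Vaidya~\cite{NSV} proposed switching as a remedy. Their fitted exponents were $0.43$ for sequential switching, $0.69$ when a chaotic orbit selects the map, and $0.94$ when a library generator selects it. They left open how the period depends on the precision, the dimensions, the number of maps and the switching rule. Antonelli et al.~\cite{Ant} continued the numerical study.

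The closest rigorous work concerns uniform random mappings. Mironkin~\cite{Mir} analysed compositions of independent mappings, which corresponds to sequential switching with each map used once per round. Chapuy and Perarnau allowed two mappings to be reused in the order given by a word. They treated short cycles and leaves for words of fixed length~\cite{CP26}, and the probability of a tree structure for words of logarithmic length~\cite{CP23}. Dolgopyat, Fayad and Okunev~\cite{DFO} studied periodic repetition of a long random word of surface maps, but in exact arithmetic. In another direction, Shamir and Tsaban~\cite{ST} and Anashin~\cite{Ana} designed driven generators whose long cycles are guaranteed algebraically.

What is the period when a few rounded maps are reused along a word whose length is a power of $1/\eps$? This is the situation in chaotic switching, and to our knowledge no limit law was known for it, even for uniform random mappings. Section 2 states the law for a general class of maps and words. Section 3 applies it to Robust Chaos maps and to cascades of them. Section 4 compares the switching strategies, and Section 5 concludes. The Appendix proves the main theorem.

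\section{Switching of chaotic maps and the law of the period}

\subsection{Maps in finite precision}

Let $S$ be a finite set of machine states, and let the maps be indexed by letters $a$. Each letter has a stochastic matrix $P_a$ on $S$, whose row $P_a(x,\cdot)$ describes the possible rounded images of $x$. For each \emph{entry} $(a,x)$, we draw $F_a(x)$ independently from this row. The resulting \emph{table} $F$ is then kept fixed, so the dynamics is deterministic. A switching word $w=w_0w_1\cdots$ gives the orbit
\[
X_{t+1}=F_{w_t}(X_t).
\]

\subsection{Switching words}

The word is fixed and eventually periodic, with least period $L$ and least preperiod $\mu$. Write $s\equiv t$ if $w_{s+i}=w_{t+i}$ for all $i\ge0$. For $s<t$, this means that $s\ge\mu$ and $L$ divides $t-s$.

The \emph{recognition length} $\ell\ge1$ is the least integer such that agreement for $0\le i<\ell$ already implies $s\equiv t$. Sequential switching of $k$ maps has $L=k$ and $\ell=1$. A maximal binary shift register of degree $m$ has $L=2^m-1$ and $\ell\le m$.

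Let $\tau$ be the first time $t$ for which $X_t=X_s$ for some $s<t$ with $s\equiv t$. This $s$ is unique, and we call it $\sigma$. The period of the switched system is $T=\tau-\sigma$.

\subsection{The period law}

Put $P_{s,t}=P_{w_s}\cdots P_{w_{t-1}}$. Suppose that there are probability vectors $\pi_t$ with $\pi_{t+1}=\pi_tP_{w_t}$ for all $t$ and $\pi_{t+L}=\pi_t$ for $t>\mu$. The seed $X_0$ has law $\pi_0$ and is independent of the table. We assume the following for some $\lambda\le1$, $\rho$ and integer $r\ge1$, for all letters and states, and for all $s<t$.
\begin{enumerate}
\item[(H1)] \emph{Spread of the round-off:} $P_a(x,y)\le\lambda$.
\item[(H2)] \emph{Mixing:} $|P_{s,s+r}(x,y)-\pi_{s+r}(y)|\le\lambda\,\pi_{s+r}(y)$.
\item[(H3)] \emph{Rare returns:} $\pi_s(x)\le\rho$ and $\sum_z\pi_s(z)P_{s,t}(z,z)\le\rho$.
\end{enumerate}
Define the correlation sums and the time scale by
\[
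c_t=\sum_x\pi_t(x)^2,\qquad c=\frac1L\sum_{t=\mu+1}^{\mu+L}c_t,\qquad n=\sqrt{L/c}.
\]
We also need the auxiliary quantities
\[
\kappa=\rho/c\ge1,\qquad K=\lceil\log^4n\rceil,\qquad b=\ell+rK,\qquad R=21Kb.
\]
Finally, let $Y$ be a positive random variable with density $y\mapsto\int_y^\infty e^{-v^2/2}\,dv$. Its moments are $\EE Y^p=2^{p/2}\Gamma(1+p/2)/(1+p)$, so its mean is $\sqrt{\pi/8}$.

\begin{theorem}\label{main}
Consider a sequence of such systems with $n\to\infty$, $\mu=o(n)$ and
\begin{equation}\label{small}
\kappa R^8(\lambda+n\rho)\to0 .
\end{equation}
\begin{enumerate}
\item[(a)] The pair $(\sigma/n,\tau/n)$ converges in distribution to the law with density $e^{-v^2/2}$ on $\{(u,v):0<u<v\}$. In particular,
\[
T\big/\sqrt{L/c}\ \Longrightarrow\ Y .
\]
\item[(b)] Fix $\omega<1$. Let $\phi$ be an output function on $S$ whose level sets have mass at most $\omega$ under every $\pi_t$. With probability tending to one, the word $\phi(X_0)\phi(X_1)\cdots$ has least period $T$, preperiod at most $\sigma$ and recognition length at most $R$.
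\end{enumerate}
\end{theorem}

The scale $n$ is easy to guess. By time $t$ there are about $t^2/2L$ pairs of equivalent times, and each should carry equal states with probability about $c$. The difficulty is that equal states also occur at inequivalent times, about $L$ times in all. After such a coincidence the orbit may reread the table and copy a stretch of its own past. The proof shows that these coincidences form small, well separated clusters, which almost never cause or prevent the closing of the orbit.

Part (b) shows that even one output bit has the full period. It also allows the output to drive another system.

\section{Generators built by switching Robust Chaos maps}

Robust Chaos means that chaos persists, without periodic windows, over an interval of parameters~\cite{BYG}. We use the skew tent family, which is one of those switched in~\cite{NSV}.

\subsection{The rounded skew tent map}

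Fix $p_*\in(0,1/2]$. Give each letter any parameter $p_a\in[p_*,1-p_*]$, and let
\[
f_a(z)=\frac z{p_a}\quad(z\le p_a),\qquad f_a(z)=\frac{1-z}{1-p_a}\quad(z>p_a).
\]
Divide $[0,1]$ into $N=1/\eps$ equal \emph{fine cells}, which are the states $0,\dots,N-1$. Let $B$ divide $N$, and group the states into \emph{coarse cells} of $B$ consecutive fine cells.

To draw $F_a(x)$, pick $z$ uniformly in the cell $x$, and then pick a fine cell uniformly within the coarse cell that contains $f_a(z)$. In binary terms, the last $\log_2B$ bits of the result are unreliable, but the same input always gives the same output. Every table satisfies
\[
|F_a(x)/N-f_a(x/N)|\le(B+1/p_*)\,\eps .
\]

\subsubsection{Properties of the rounded map}

\begin{proposition}\label{tent}
For every word, (H1)--(H3) hold with uniform $\pi_t$, $\lambda=1/B$, $r=O(\log N)$ and $\rho=2/(p_*^2N)$. Thus $c=1/N$ and $\kappa=2/p_*^2$.
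\end{proposition}

\begin{proof}
(H1) is immediate. Put $q=1-p_*$ and $h=B/N$.

For (H2) we use the variation argument familiar from Ulam's method~\cite{Li}. View a law on $S$ as a step density $g$ on $[0,1]$. One step replaces $g$ by
\[
z\mapsto p_a\,g(p_az)+(1-p_a)\,g\bigl(1-(1-p_a)z\bigr)
\]
and then averages over coarse cells. Both operations fix the constant density. The first multiplies the variation by at most $q$, and the second does not increase it. A single state has a density of variation at most $2N$. Hence $|NP_{s,s+r}(x,y)-1|\le2Nq^r$, which is at most $1/N\le\lambda$ for some $r=O(\log N)$.

For (H3), realize the stationary Markov chain with matrices $P_{w_i}$ by points $z_i$. Here $z_s$ is uniform on $[0,1]$, and $z_{i+1}$ is uniform in the coarse cell of $f_{w_i}(z_i)$. For a uniform point, the branch containing it is independent of its image. By induction, $z_t$ is uniform and independent of the branches used at times $s,\dots,t-1$.

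Condition on these branches, and let $G$ be the corresponding composition of inverse branches. Each inverse branch is a $q$-contraction, so
\[
|z_s-G(z_t)|\le h(q+q^2+\cdots)=qh/p_* .
\]
If $z_s$ and $z_t$ share a coarse cell, then $|z_t-G(z_t)|\le h/p_*$. This puts $z_t$ within $h/p_*^2$ of the fixed point of $G$, an event of probability at most $2h/p_*^2$. Given $z_s$ and the coarse cell of $z_t$, the fine cell of $z_t$ is uniform among $B$ possibilities. The return probability is therefore at most $2h/(p_*^2B)=\rho$.
\end{proof}

\begin{corollary}\label{driver}
For every $C$ there is an $A$ with the following property. If $N\to\infty$ and
\[
\ell\le(\log N)^C,\quad B\ge(\log N)^A,\quad L\le N/(\log N)^A,\quad \mu=o(\sqrt{LN}),
\]
then both parts of Theorem~\ref{main} hold, and $T/\sqrt{LN}\Rightarrow Y$.
\end{corollary}

\begin{proof}
We have $R=O((\log N)^{C'})$ with $C'=\max(C,5)+4$, and $n\rho=O(\sqrt{L/N})$. Any $A>16C'$ gives \eqref{small}.
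\end{proof}

\subsection{Chaotic switching and cascades}

Take registers $X^{(0)},X^{(1)},\dots$ with independent tables and independent uniform seeds. Register $0$ iterates one rounded skew tent map. Each later register has $k$ maps, where $2\le k\le N$. At time $t$, register $i$ uses the letter
\[
\lfloor kX^{(i-1)}_t/N\rfloor .
\]
Register $1$ thus performs chaotic switching. With $k=N$, the whole driver state selects the parameter, as in the generator BEACH of~\cite{NSV}. Let $T_j$ be the least period of register $j$.

\begin{theorem}\label{cascade}
For each fixed $j\ge0$ there is an $A_j$ such that, if $N\to\infty$ and $B\ge(\log N)^{A_j}$, then
\[
\frac{T_j}{N^{1-2^{-j-1}}}\ \Longrightarrow\ Y_j\,Y_{j-1}^{1/2}\cdots Y_0^{1/2^j},
\]
where the $Y_i$ are independent copies of $Y$. In particular, chaotic switching gives
\[
T_1/N^{3/4}\ \Longrightarrow\ Y_1\sqrt{Y_0},
\]
whatever the number of maps.
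\end{theorem}

\begin{proof}
Each level set of $x\mapsto\lfloor kx/N\rfloor$ has mass at most $2/3$, so Theorem~\ref{main}(b) applies to this output, and also to the identity. Corollary~\ref{driver} with $L=1$ settles register $0$.

Suppose that register $i-1$ has been treated. With probability tending to one, the word it produces has period $L=T_{i-1}$ within a factor $\log N$ of $N^{1-2^{-i}}$. Its preperiod is at most $N^{1-2^{-i}}\log N=o(\sqrt{LN})$, and its recognition length is at most a fixed power of $\log N$.

Condition on the earlier registers. Corollary~\ref{driver} holds along every sequence of such words, and hence uniformly over them. So the conditional law of $T_i/\sqrt{NT_{i-1}}$ converges in probability to that of $Y$, and both parts of Theorem~\ref{main} hold for register $i$. The successive ratios therefore converge jointly to independent copies of $Y$, and the formula follows.
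\end{proof}

\section{Evaluation of the switching strategies}

\subsection{Precision and number of maps}

Table~\ref{tab} collects the results of Section 3. The fits of~\cite{NSV} came from ordinary rounding and included the logistic map, so the comparison with them is only qualitative.

\begin{table}[h]
\centering
\caption{Period of switched skew tent maps with $N=1/\eps$ states.}\label{tab}
\begin{tabular}{|l|c|c|}
\hline
Switching & Order of $T$ (proved) & Exponent fitted in \cite{NSV}\\
\hline
None & $N^{1/2}$ & $0.41$, $0.47$\\
Sequential, $k$ maps & $(kN)^{1/2}$ & $0.43$\\
Chaotic, any $2\le k\le N$ & $N^{3/4}$ & $0.69$\\
Cascade of $j$ drivers & $N^{1-2^{-j-1}}$ & --\\
Shift register, $L\approx N^\beta$, $\beta<1$ & $N^{(1+\beta)/2}$ & --\\
\hline
\end{tabular}
\end{table}

Sequential switching of a fixed number of maps changes the constant and leaves the exponent alone. Under chaotic switching the number of maps has no effect on the limit law: the gain comes from the period of the driver. The exponent for a shift register approaches $1$ as $\beta\to1$, which is near the fit $0.94$ for random switching. Note also that two switched registers give $N^{3/4}$, whereas one register with the same total number of bits gives $N$.

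\subsection{Correlation dimensions}

In the model of~\cite{GOY}, $P_a(x,y)=m_a(y)$, where $m_a$ is the natural measure of map $a$ on cells of size $\eps$. Then (H1)--(H3) hold with $r=1$, $\pi_0=m_{w_0}$, $\pi_{t+1}=m_{w_t}$ and $\lambda=\rho=\max_{a,y}m_a(y)$. Put $C_a=\sum_ym_a(y)^2$. For arbitrary weights, whenever $R^{16}L\rho^4/c^3\to0$ and $\mu=o(n)$, Theorem~\ref{main} gives
\begin{equation}\label{goy}
\frac TL\Bigl(\sum_{t=\mu}^{\mu+L-1}C_{w_t}\Bigr)^{1/2}\Longrightarrow Y .
\end{equation}

\begin{corollary}
Fix the number of maps. Suppose that $C_a$ and $\max_ym_a(y)$ are both $\eps^{d_a+o(1)}$ with $d_a>0$, and put $d=\min_ad_a$. Suppose that $L=\eps^{-\beta+o(1)}$ with $0\le\beta<d$, that $\mu\le\eps^{-\beta+o(1)}$ and $\ell=\eps^{-o(1)}$, and that each letter fills a fraction $\eps^{o(1)}$ of the period. Then \eqref{goy} holds and, in probability,
\[
T=\eps^{-(d+\beta)/2+o(1)} .
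\]
In particular, let the word be the output of an independent unswitched system of the same kind, of dimension $d_0<2d$. If there are at least two letters and each has probability bounded away from zero, then
\[
T=\eps^{-(d/2+d_0/4)+o(1)} .
\]
\end{corollary}

\begin{proof}
Both $c$ and $\rho$ are $\eps^{d+o(1)}$. So $\kappa R=\eps^{-o(1)}$ and $n\rho=\eps^{(d-\beta)/2+o(1)}$, and Theorem~\ref{main} applies.

For the last claim, Theorem~\ref{main} applied to the driver gives the required $L$, $\mu$ and $\ell$, with $\beta=d_0/2$. Until the driver closes, its states are independent samples. With probability tending to one, every stretch of $\lceil\log^2(1/\eps)\rceil$ of them therefore produces each letter. This gives the condition on frequencies.
\end{proof}

\section{Conclusions}

For frozen random round-off, the question raised in~\cite{NSV} has the answer $T\approx Y\sqrt{L/c}$. The switching rule enters through its period $L$, and the precision and the dimensions enter through $c$. Chaotic switching of skew tent maps raises the exponent from $1/2$ to $3/4$, and each further driver halves the remaining distance to $1$.

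The results have three limits. First, they do not cover rounding to nearest. The error in Section 3 must span a power of $\log N$ cells, and that power is large, so the statements are asymptotic. Second, the convergence is in distribution. It implies that truncated means converge and that $\liminf\EE T/n\ge\sqrt{\pi/8}$, but we have not proved the matching upper bound for the mean. Third, condition \eqref{small} excludes drivers of period beyond $1/c$. It also excludes very uneven measures, such as that of the logistic map.

\appendix
\section{Appendix: proof of Theorem~\ref{main}}

Fix $x>0$ and put $H=\lceil xn\rceil$. All times considered are at most $H$, and implied constants depend only on $x$. We will use the relations
\[
n^2\rho/L=\kappa,\qquad L/n=nc\le n\rho,\qquad 1/n\le n\rho .
\]
With \eqref{small}, they give $L=o(n)$ and $R^8=o(n)$. By (H1), all entries of $P_{s,t}$ are at most $\lambda$ when $s<t$.

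Step $t$ leads from time $t$ to time $t+1$ and \emph{reads} the entry $(w_t,X_t)$. It is \emph{fresh} if that entry has not been read before. Given the history $\mathcal F_t$ of the orbit, a fresh step has law $P_{w_t}(X_t,\cdot)$. Summing over paths and using (H2), we get
\begin{equation}\label{fresh}
\PP(\text{steps }t-r,\dots,t-1\text{ are fresh},\ X_t=y\mid\mathcal F_{t-r})\le(1+\lambda)\pi_t(y).
\end{equation}
A time $t$ is \emph{new} if $X_t$ has not occurred earlier. A step from a new time is fresh.

\subsection{Comparison with independent seeds}

Given disjoint intervals of time, define a \emph{reference system} as follows. Each interval receives an independent seed with law $\pi_s$ at its first time $s$, and all seeds are iterated through their intervals with one common table. Write $\PP^*$ and $\EE^*$ for its law and expectation.

The intervals may be generated in any order. Each follows the Markov chain until it repeats a state already generated. Suppose that the intervals contain at most $R$ times in all. Then (H3) and a union bound over pairs of times give
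\begin{equation}\label{meet}
\PP^*(\text{the next interval repeats a state}\mid\text{those already generated})\le R^2\rho .
\end{equation}
Here a repetition may be of one of its own states or of a state of another interval.

Now suppose that each interval starts at $0$ or is preceded by $r$ times that lie in no interval. A step is \emph{inside} if both its endpoints lie in one interval. Call the intervals \emph{isolated} for the true orbit if two conditions hold. The $r$ steps before each interval not starting at $0$ are fresh, and no inside step reads an entry read earlier by a step that is not inside.

\begin{lemma}\label{dom}
For $J$ such intervals and any assignment $\gamma$ of states to their times,
\[
\PP(\text{the intervals are isolated and }X=\gamma\text{ on them})\le2^J\,\PP^*(X=\gamma).
\]
\end{lemma}

\begin{proof}
If $\gamma$ assigns two outcomes to one entry, both sides vanish. Otherwise $\PP^*(X=\gamma)$ is a product, with a factor $\pi_s(\gamma_s)$ for each starting time $s$ and a transition probability for each distinct entry that $\gamma$ reads.

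On the left, condition successively in order of time. By \eqref{fresh}, each start costs at most $2\pi_s(\gamma_s)$. The first inside step to read a given entry must be fresh, so it costs the corresponding transition probability. Bound all other factors by one.
\end{proof}

\subsection{Clusters of coincidences}

At \emph{horizon} $t$, cut $[0,t]$ into blocks of $b$ consecutive times, the last possibly shorter. Two blocks, possibly equal, are \emph{linked} if they contain distinct times with the same state. A block is \emph{marked} if it has a link. The \emph{clusters} are the classes of marked blocks connected by links and adjacency.

A \emph{short return} at $t$ is an equality $X_s=X_t$ with $0<t-s\le2R$. Let $\zeta$ be the first horizon at which there is a short return or a cluster of at least $K$ blocks. Put $\theta=\min(\tau,\zeta)$.

Suppose that $\theta\ge t$. Passing from horizon $t-1$ to horizon $t$ marks at most two more blocks and merges at most three clusters. So every cluster at horizon $t$ has fewer than $3K$ blocks.

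Choose as \emph{roots} the block of $t$ and, optionally, the blocks of $t-r$ and of one other given time. Declare the roots marked, and let $\mathcal C$ be the union of the resulting clusters that contain them. A root joins at most two old clusters. Hence $\mathcal C$ has at most $3(1+6K)\le21K$ blocks, and at most $R$ times.

Call the maximal intervals of $\mathcal C$ its \emph{runs}. At most two runs contain roots, since $r\le b$. We call the others \emph{extra}. The runs are isolated. Indeed, the block before a run is unmarked, so its steps are fresh. Also, a step that reads the same entry as an inside step has both endpoints linked to $\mathcal C$, so it is itself inside.

\begin{lemma}\label{root}
Let $\Phi\ge0$ be a function of the root runs and the states on them, and put $\alpha=2(H+1)R^3\rho$. Then, for all $j\ge0$,
\[
\EE\bigl[\Phi\,;\ \theta\ge t,\text{ there are at least $j$ extra runs}\bigr]=O(R^3\alpha^j)\max\EE^*\Phi ,
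\]
where the maximum is over the possible root runs.
\end{lemma}

\begin{proof}
There are $O(R^3)$ choices for the root runs. The extra runs can be listed so that each shares a state with a root run or with an earlier run of the list. Sum over such lists and apply Lemma~\ref{dom}.

In the reference system, generate the root runs first and then follow the list. Each extra run has at most $(H+1)R$ possible positions. It contributes a factor $2$ from Lemma~\ref{dom} and a factor $R^2\rho$ from \eqref{meet}. Since $\alpha\to0$, we have $\sum_{J\ge j}\alpha^J\le2\alpha^j$.
\end{proof}

Taking the blocks of $s<t$ and of $t$ as roots, and using \eqref{meet}, we obtain
\begin{equation}\label{pair}
\PP(\theta\ge t,\ X_s=X_t)=O(R^5\rho),\qquad
\PP(\theta\ge t,\ t\text{ is not new})=O(nR^5\rho).
\end{equation}

\begin{lemma}\label{good}
$\PP(\zeta\le\min(\tau,H))\to0$.
\end{lemma}

\begin{proof}
By \eqref{pair}, short returns contribute $O(nR^6\rho)\to0$. Otherwise, at the time $t=\zeta\le\tau$ no short return has occurred, and the cluster $\mathcal C$ containing $t$ has at least $K$ blocks. Put $J_0=\lceil2\log n\rceil$. By Lemma~\ref{root}, the case of at least $J_0$ extra runs contributes $O(nR^3\alpha^{J_0})\to0$. So assume that there are at most $J_0$ runs. No state occurs twice within a run.

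Each block of $\mathcal C$ contains a time $u$ with $X_u=X_{u'}$ for some other time $u'$ in $\mathcal C$. Move $u$ and $u'$ back together, as long as neither starts its run and the two preceding steps read the same entry. This stops in fewer than $\ell$ moves. Otherwise $u-\ell\equiv u'-\ell$ and these times carry equal states, which gives $\tau<t$.

At the stopping point, one state is reached in two different ways, a way being either a seed or an entry. It occurs in the original block or the preceding one. As each state occurs at most $J_0$ times in $\mathcal C$, at least $m=\lceil K/2J_0\rceil$ distinct states are reached in two ways.

In the reference system there are at most $R$ random draws, namely seeds and first readings. At least $m$ of them must land on a state already generated. Each does so with conditional probability at most $R\max(\lambda,\rho)$. The probability of this event is therefore at most $(R^2\max(\lambda,\rho))^m\le e^{-m}$.

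The choices of $t$ and of the runs, together with the factor in Lemma~\ref{dom}, contribute $\exp(O(\log^2n))$. Since $m$ has order $\log^3n$, the total tends to zero.
\end{proof}

\subsection{Closing of the orbit: proof of part (a)}

Let $\nu_t$ be the first time at or after $t-r$ that is not new. For a function $g$ on $S$ that is known at time $t-r$, the process
\begin{equation}\label{mart}
(P_{u\wedge\nu_t,\,t}\,g)(X_{u\wedge\nu_t}),\qquad t-r\le u\le t,
\end{equation}
is a martingale, because steps from new times are fresh.

Call $(s,t)$ \emph{admissible} if $s\equiv t$, $t\le H$ and $\mu+r<s<t-2R$. There are $O(n^2/L)=O(\kappa/\rho)$ such pairs. If $\tau\le H$ and $(\sigma,\tau)$ is not admissible, then there is a short return or $\mu\le\sigma\le\mu+r$. By Lemma~\ref{good} and \eqref{pair}, this has probability $o(1)+O(R^6\kappa/n)=o(1)$.

\paragraph{Step 1: the probability of a given closing.}
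For admissible $(s,t)$, define
\[
G_{s,t}=\{\theta>t-r,\ \nu_t\ge t,\ X_t=X_s\}.
\]
On this event, $\sigma=s$ and $\tau=t$. Apply \eqref{mart} with $g$ the indicator of the state $X_s$, and use (H2). This gives
\[
\EE[\pi_t(X_s);\theta>t-r]=\PP(G_{s,t})+\EE[P_{\nu_t,t}(X_{\nu_t},X_s);\ \theta>t-r,\ \nu_t<t]+O(\lambda\rho).
\]
New times create no links or repetitions, so the second term on the right is at most
\[
\sum_{u=t-r}^{t-1}\EE[P_{u,t}(X_u,X_s);\ \theta\ge u,\ u\text{ is not new}].
\]
For each $u$, use Lemma~\ref{root} at horizon $u$, with the blocks of $s$ and $u$ as roots. They lie in different runs, since $u-s>R$. There are two cases.
\begin{itemize}
\item The root runs contain a repeated state. The weight is at most $\lambda$, so by \eqref{meet} the contribution is $O(R^5\lambda\rho)$.
\item They do not. Then there is an extra run, because $u$ is not new. Paths without repetition have the same probability in the reference system as under two independent chains. The reference expectation is thus at most $\sum_{y,z}\pi_u(y)\pi_s(z)P_{u,t}(y,z)\le\rho$, and the contribution is $O(R^3\alpha\rho)$.
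\end{itemize}
Summing over $u$, the second term is $O(R^7(\lambda+n\rho)\rho)$.

It remains to bound the closings outside $G_{s,t}$. By Lemma~\ref{good}, we need only consider the event $\{\sigma=s,\ \tau=t<\zeta,\ \nu_t<t\}$. Take the blocks of $s$, $t-r$ and $t$ as roots. There are two root runs, and neither repeats one of its own states. Configurations with an extra run contribute $O(R^3\alpha\cdot R^2\rho)$.

If there is no extra run, the second run meets the first at the time $\nu_t<t$. Moreover, steps $s-1$ and $t-1$ read different entries, since otherwise $s-1\equiv t-1$ and $\tau<t$. No other inside step leads to the state $X_s$, because each run visits it only once. So step $t-1$ reads an entry that no other inside step reads.

Generate the two runs in order. The meeting before time $t$ has probability at most $R^2\rho$. The last step then lands on $X_s$ with conditional probability at most $\lambda$. This case contributes $O(R^5\lambda\rho)$.

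Summing over all admissible pairs, we conclude that
\begin{equation}\label{step1}
\sum_{(s,t)}\bigl|\PP(\sigma=s,\tau=t)-\EE[\pi_t(X_s);\theta>t-r]\bigr|
\le o(1)+O\bigl(\kappa R^8(\lambda+n\rho)\bigr)\to0 .
\end{equation}

\paragraph{Step 2: averaging over the earlier visits.}
For $y\in(0,\infty]$, let $S_t(y)$ be the set of $s\le yn$ such that $(s,t)$ is admissible. Put $h_t(y)=c_t|S_t(y)|$. For such $s$ we have $\pi_s=\pi_t$. Let $D_s$ be the final value of the martingale \eqref{mart} ending at time $s$, with $g=\pi_s$. Then
\[
0\le D_s\le\rho,\qquad \EE[D_s\mid\mathcal F_{s-r}]=c_t+O(\lambda\rho).
\]
Also $D_s=\pi_t(X_s)$ unless $\nu_s<s$. By \eqref{pair}, $\PP(\theta>t-r,\ \nu_s<s)=O(nR^6\rho)$.

The variables $D_s-\EE[D_s\mid\mathcal F_{s-r}]$ are orthogonal when their indices differ by at least $r$. Since $|S_t(y)|\le H/L$, their sum has $L^2$ norm at most $\rho\sqrt{2rH/L}$. Using $n^3\rho^2/L=\kappa n\rho$, we get
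\[
\sum_{t\le H}\EE\Bigl[\Bigl|\sum_{s\in S_t(y)}\pi_t(X_s)-h_t(y)\Bigr|;\ \theta>t-r\Bigr]
=O\Bigl(\sqrt{r\kappa n\rho}+\kappa(\lambda+nR^6\rho)\Bigr)\to0 .
\]

\paragraph{Step 3: the limit.}
We have $\max_th_t(y)=O(\kappa/n)=o(1/r)$. Also
\[
|S_t(y)|=\frac{\min(t,yn)+O(\mu+R+L)}{L},\qquad \mu+R+L=o(n).
\]
For $t>\mu$, the sequence $c_t$ is $L$-periodic with mean $c=L/n^2$. Hence, for $z\le x$,
\begin{equation}\label{haz}
\sum_{t\le zn}h_t(y)\to\int_0^z\min(v,y)\,dv .
\end{equation}
Next,
\[
|\PP(\theta>t-r)-\PP(\tau\ge t)|\le\PP(\zeta\le\min(\tau,H))+\PP(t-r<\tau<t).
\]
Multiplied by $h_t(y)$ and summed over $t$, the right side is at most $o(1)+r\max_th_t(y)=o(1)$. Combining this with \eqref{step1} and Step 2 yields
\begin{equation}\label{rec}
\sum_{t\le H}\bigl|\PP(\tau=t,\ \sigma\le yn)-h_t(y)\,\PP(\tau\ge t)\bigr|\to0 .
\end{equation}

Take $y=\infty$. Then \eqref{rec} is a linear recursion for $\PP(\tau>t)$, and it gives
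\[
\PP(\tau>zn)=\prod_{t\le zn}(1-h_t(\infty))+o(1)\to e^{-z^2/2}.
\]
Inserting this and \eqref{haz} into \eqref{rec} for finite $y$ gives
\[
\PP(\tau\le xn,\ \sigma\le yn)\to\int_0^x\min(v,y)\,e^{-v^2/2}\,dv .
\]
As $x$ and $y$ are arbitrary, this is the stated joint law. The law of $T=\tau-\sigma$ follows.\qed

\subsection{The output word: proof of part (b)}

Write $v_t=\phi(X_t)$. By part (a) and Lemma~\ref{good}, we may assume that $\tau\le H$ and $\tau<\zeta$, at the cost of a probability that is arbitrarily small for large $x$. In particular, $T>2R$.

Fix a full block and a shift $p\ge r$. Consider the event that all steps from the block are fresh and that $v_u=v_{u-p}$ throughout it. Since $b>rK$, we can apply \eqref{fresh} at $K$ times spaced $r$ apart. At each of them, the required letter is known $r$ steps in advance. The event thus has probability at most $((1+\lambda)\omega)^K$. There are $O(n^2)$ choices of block and shift, so we may assume that none of these events occurs.

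Put $\ell_1=(K+1)b+2r$. We claim that distinct windows of length $\ell_1$ in $[0,\tau]$ carry distinct output words. Suppose that two such windows agree. If their shift is less than $r$, replace it by a multiple lying in $[r,2r)$. In either case, $v_u=v_{u-p}$ holds for some $p\ge r$ on $(K+1)b$ consecutive times. These times contain $K$ consecutive full blocks. One of them is unmarked at horizon $\tau$, since clusters have fewer than $K$ blocks. Its steps are fresh, which is one of the excluded events.

Finally, suppose that the windows of length $R$ at $s$ and $t$ agree, anywhere in the infinite output. Reduce each time $u\ge\tau$ modulo $T$ into $[\sigma,\tau)$. Each window is cut at most once, since $T>R$. So on a common part of length at least $R/3\ge\ell_1$, both reduce to windows in $[0,\tau)$. By the claim, these reduced windows coincide. Hence $T$ divides $t-s$, and the outputs from $s$ and $t$ agree forever.

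The recognition length is therefore at most $R$, and every eventual period of the output is a multiple of $T$. Since the output is $T$-periodic from time $\sigma$ on, part (b) follows.\qed

\end{document}
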